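\documentclass[reqno]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\abs}[1]{\vert #1 \vert}
\newcommand{\norm}[1]{\Vert #1 \Vert}
\newcommand{\ip}[2]{\langle #1 , #2 \rangle}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\hi}{\mathrm{hi}}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title[Large solutions of Maxwell-Dirac]{Continuation criteria and large global solutions for the Maxwell-Dirac system in three space dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In three space dimensions the Maxwell-Dirac system is charge-critical, and it is not known whether large smooth solutions can break down. We prove two scale-invariant continuation criteria, with no restriction on the size of the data. A solution remains smooth as long as $\int \norm{\psi}_{L^3}^2 \, dt$, or a weaker Morrey version of this quantity, is finite; no hypothesis on the electromagnetic field is needed. It also remains smooth as long as the integrals of the potential along causal curves are bounded. From the first criterion we obtain global regularity for all smooth data with helical symmetry, and we show that an axisymmetric solution can first become singular only on the axis.
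\end{abstract}

\maketitle

\section{Introduction}

This paper concerns large smooth solutions of the Maxwell-Dirac system
\begin{equation}\label{MD}
\left\{
\begin{aligned}
  &(-i\gamma^\mu \partial_\mu + M) \psi = A_\mu \gamma^\mu \psi,
  \\
  &\square A_\mu = \overline{\psi} \gamma_\mu \psi,
\end{aligned}
\right.
\end{equation}
on $\R^{1+3}$, with initial data
\begin{equation}\label{Data}
  \psi(0,x) = \psi_0(x), \quad A_\mu(0,x) = a_\mu(x), \quad \partial_t A_\mu(0,x) = b_\mu(x).
\end{equation}
Here $\psi$ is a $\C^4$-valued spinor, the potentials $A_0,\dots,A_3$ are real, and $M \ge 0$. Indices are moved with the metric $g=\mathrm{diag}(1,-1,-1,-1)$, the summation convention is used, and $\square = \partial_t^2-\Delta$. The Dirac matrices satisfy $\gamma^\mu \gamma^\nu + \gamma^\nu \gamma^\mu = 2 g^{\mu\nu} I$, with $\gamma^0$ hermitian and $\gamma^1,\gamma^2,\gamma^3$ skew-hermitian, and $\overline\psi = \psi^*\gamma^0$.

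Three properties of the system frame the problem. The first is gauge freedom. The equations \eqref{MD} describe an electron coupled to its own electromagnetic field when the Lorenz condition $\partial^\mu A_\mu=0$ holds, and this is ensured by the constraints
\begin{equation}\label{Constraints}
  b_0 = \sum_{j=1}^3 \partial_j a_j, \qquad \sum_{j=1}^3 \partial_j (b_j - \partial_j a_0) = \abs{\psi_0}^2.
\end{equation}
Our results hold with or without \eqref{Constraints}. The second is the scaling symmetry of the massless equations,
\begin{equation}\label{Scaling}
  (\psi,A)(t,x) \longrightarrow (\lambda^{3/2}\psi,\lambda A)(\lambda t,\lambda x).
\end{equation}
The third is conservation of the charge $\int \abs{\psi}^2 \, dx$. The energy is indefinite, so the charge is the only known coercive conserved quantity. It is invariant under \eqref{Scaling}, and it gives no direct bound on the field.

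In lower dimensions the charge is subcritical. Global regularity for large data was proved by Chadam \cite{Chadam} in one space dimension, and by D'Ancona and Selberg \cite{DS} in two.

In three dimensions the local theory is almost complete. After work of Gross \cite{Gross} and Bournaveas \cite{Bournaveas}, D'Ancona, Foschi and Selberg \cite{DFS} proved local well-posedness for $\psi_0 \in H^s$ and an electromagnetic field in $H^{s-1/2}$, for any $s>0$. Selberg and Tesfahun \cite{ST} proved ill-posedness for $s<0$. Global solutions have been constructed for small localized data \cite{Georgiev,FST,Psarelli,HIS,ChoLee}; see \cite{GO} for small critical data in higher dimensions. A main motive for the low regularity theory, as explained in \cite{DS,ST}, is the global problem for large data. On that problem, \cite{DFS} shows that breakdown forces a subcritical norm of the spinor and the field together to be unbounded.

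We prove two continuation criteria at the critical scaling. One is of Serrin type \cite{Serrin} and involves only the charge density. The other is Lorentz invariant, and plays the role of the criteria of Beale, Kato and Majda \cite{BKM} for the Euler equations and of Glassey and Strauss \cite{GS} for the Vlasov-Maxwell system. The first criterion is strong enough to be verified from conservation of charge whenever the solution has a continuous Euclidean symmetry without fixed points. This gives global regularity for a class of arbitrarily large solutions which depend on all three space variables. We do not settle the problem without symmetry, even for small charge, and we do not exclude axisymmetric singularities on the axis.

\section{Main results}

Throughout, $B$ is a closed ball with centre $x_0$ and radius $R_0$, and
\begin{align*}
  K &= \{ (t,x) \colon 0 \le t < R_0, \ \abs{x-x_0} \le R_0-t \},
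  \\
  K_T &= K \cap \{ t < T \},
  \\
  C(t_1,x_1) &= \{ (t,x) \colon t \ge 0, \ \abs{x-x_1} \le t_1-t \}.
\end{align*}
The slice of a set $\Omega$ at time $t$ is written $\Omega^t$. A \emph{causal curve} is a curve $\Gamma(t)=(t,y(t))$, defined on a compact interval, with $y$ Lipschitz and $\abs{\dot y} \le 1$. The length of the interval is its \emph{duration}.

Two standard facts about semilinear hyperbolic systems will be used. Smooth data have a unique maximal smooth forward evolution, defined on a relatively open set $U \subset [0,\infty)\times\R^3$ such that $z \in U$ implies $C(z) \subset U$. Next, let $0<T<R_0$ and let $(\psi,A)$ be a solution which is smooth in $K_T$, up to the lateral boundary. We say that it \emph{continues} if it extends smoothly to $K_{T'}$ for some $T'>T$. This is the case if $\psi$ is bounded in $K_T$. Indeed, $A$ is then bounded by Kirchhoff's formula, and the usual energy estimates control all derivatives.

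For $(\theta,h) \ne (0,0)$, consider the screw motions
\[
  g_s(x) = (x_1\cos\theta s - x_2 \sin\theta s, \ x_1\sin\theta s + x_2 \cos\theta s, \ x_3+hs) \qquad (s \in \R).
\]
We call the data \eqref{Data} \emph{symmetric} if the functions $a_0,b_0$ and the vector fields $(a_1,a_2,a_3)$, $(b_1,b_2,b_3)$ are invariant under every $g_s$, and if for some $\kappa \in \R$,
\[
  \psi_0(g_s x) = e^{i\kappa s} e^{\theta s \gamma^1\gamma^2/2} \psi_0(x).
\]
This is helical symmetry if $h \ne 0$ and axial symmetry if $h=0$.

\begin{theorem}[Global regularity]\label{Thm1}
Let the data \eqref{Data} be smooth and symmetric, of any size and with any behaviour at infinity.
\begin{itemize}
\item[(i)] If $h \ne 0$, the solution exists and is smooth on $[0,\infty) \times \R^3$.
\item[(ii)] If $h=0$ and the solution is smooth on $[0,T) \times \R^3$, then it extends smoothly to the set $0 \le t < T + (x_1^2+x_2^2)^{1/2}$. In particular, at the first time of breakdown every singular point lies on the axis.
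\end{itemize}
\end{theorem}

Every smooth symmetric $\psi_0$ can be completed to symmetric data satisfying \eqref{Constraints}. Take $b_j = x_j \int_0^1 \abs{\psi_0(\lambda x_1,\lambda x_2,x_3)}^2 \lambda \, d\lambda$ for $j=1,2$, and let the other data vanish. The special case $\theta=0$ of (i) contains the global regularity of smooth solutions in two dimensions \cite{DS}.

Theorem \ref{Thm1} is a consequence of the following criterion, in which no symmetry is assumed. Define
\begin{equation}\label{mDef}
  q(t,r) = \sup_{x \in \R^3} \int_{K^t \cap B(x,r)} \abs{\psi(t,y)}^2 \, dy,
  \qquad
  m(t) = \sup_{r>0} \frac{q(t,r)}{r}.
\end{equation}

\begin{theorem}[Continuation I]\label{Thm2}
Let $0<T<R_0$. A smooth solution of \eqref{MD} in $K_T$ continues if and only if
\[
  \int_0^T m(t) \, dt < \infty.
\]
In particular, it continues if
\[
  \int_0^T \norm{\psi(t)}_{L^p(K^t)}^{\ell} \, dt < \infty
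  \qquad \text{with} \quad \frac1\ell + \frac3p = \frac32, \quad 3 \le p \le \infty.
\]
\end{theorem}

All these integrals are invariant under \eqref{Scaling}. The second statement follows from the first, since $m(t) \lesssim \norm{\psi(t)}_{L^3}^2 \le \norm{\psi(t)}_{L^2}^{2-\ell} \norm{\psi(t)}_{L^p}^\ell$. Thus a solution with $C_c^\infty$ data can break down at time $T$ only if $\int_0^T \norm{\psi}_{L^3(\R^3)}^2 \, dt = \infty$.

The second criterion involves only the potential. The integral in it is, up to a bounded term, the retarded interaction between the Dirac current and a test particle, as in the action principle of Fokker \cite{Fokker}.

\begin{theorem}[Continuation II]\label{Thm3}
Let $0<T<R_0$. A smooth solution of \eqref{MD} in $K_T$ continues if and only if
\[
  \sup_{\Gamma} \int_\Gamma A_\mu \, dx^\mu < \infty,
\]
where the supremum is taken over the causal curves in $K_T$.
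\end{theorem}

The necessity of the two conditions is clear. The proof of sufficiency has four steps.

\medskip
\emph{Step 1.} The potential generated by a free Dirac wave is mollified at scale $1/\Lambda$. Its integral along any causal curve is then at most $\log\Lambda$ times the charge, up to a constant. It is essential that only the first power of the logarithm appears.

\medskip
\emph{Step 2.} We measure spinors by the flux of their current through the level sets of arbitrary time functions. In this norm Step 1 extends to inhomogeneous equations, and a Fierz identity reduces the cubic nonlinearity to integrals along causal curves.

\medskip
\emph{Step 3.} Across a layer of space-time in which the interaction is of size $1/\log\Lambda$, the derivatives of $\psi$ grow by at most a power of $\log\Lambda$.

\medskip
\emph{Step 4.} In the $n$-th layer we can therefore take $\log\Lambda \sim n\log n$. Since $\sum (n \log n)^{-1}$ diverges, either hypothesis implies that finitely many layers exhaust $K_T$.
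\medskip

The closest earlier work is \cite{DS}. The idea of closing an iteration with a logarithmic loss by a divergent series appears there, building on \cite{CHT,GP}, and our choice of $\Lambda$ is in the spirit of \cite{BG}. The cancellation in Step 2 is a physical-space counterpart of the quadrilinear null structure found in \cite{DFS}. The use of flux along light cones goes back to \cite{EM}, and our norms are related to ghost weights \cite{Alinhac}, null frame spaces \cite{Tataru}, and the duality of $U^2$ and $V^2$ \cite{HHK}. Step 1 starts from a plane wave computation of the type used for null forms in \cite{KM}. For a different physical-space treatment of bilinear Dirac estimates, see \cite{Li}.

Section \ref{LogSection} states the estimate of Step 1, which is proved in section \ref{LogProof}. Sections \ref{FluxSection} and \ref{LayerSection} contain Steps 2 and 3, and the three theorems are proved in section \ref{ProofSection}.

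\section{A logarithmic estimate along causal curves}\label{LogSection}

We write $\ip{v}{w} = v^\mu w_\mu$ and $e_0=(1,0,0,0)$. A vector $v=(v^0,\vec v)$ is \emph{causal} if $v^0 \ge \abs{\vec v}$, and $v \le w$ means that $w-v$ is causal. For a vector field $W$ and a causal curve $\Gamma$, put
\[
  \int_\Gamma W = \int \ip{W(\Gamma(t))}{\dot\Gamma(t)} \, dt,
  \qquad
  [W] = \sup_\Gamma \int_\Gamma W.
\]
If $W$ is causal, the integrand is non-negative. Let
\[
  \alpha^\mu = \gamma^0\gamma^\mu, \qquad D = \alpha^\mu\partial_\mu, \qquad j^\mu(\phi,\chi) = \phi^*\alpha^\mu\chi, \qquad j(\phi) = j(\phi,\phi).
\]
Then \eqref{MD} reads
\begin{equation}\label{MD2}
  D\psi = i(A_\mu\alpha^\mu - M\gamma^0)\psi, \qquad \square A = j(\psi).
\end{equation}
For causal $v$ the matrix $v_\mu\alpha^\mu$ is positive semidefinite. Hence $j(\phi)$ is causal, and
\begin{equation}\label{CS}
  \abs{\ip{v}{j(\phi,\chi)}}^2 \le \ip{v}{j(\phi)} \ip{v}{j(\chi)}.
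\end{equation}

Let $E = \delta(t-\abs{x})/(4\pi\abs{x})$ be the forward fundamental solution of $\square$. Fix a smooth $\eta \ge 0$ with integral one, supported in $\{ \abs{x} \le t \le 1 \}$, and set
\[
  \eta_\Lambda(z) = \Lambda^4\eta(\Lambda z), \qquad k_\Lambda = \eta_\Lambda * (\one_{t \le 1} E).
\]
The kernel $k_\Lambda$ is smooth, non-negative and compactly supported in the forward light cone. A \emph{free wave} is a solution of $D\phi=0$ with $L^2$ data.

\begin{theorem}\label{LogThm}
For every free wave $\phi$, every $\Lambda \ge 2$, and every causal curve $\Gamma$ of duration at most one,
\[
  \int_\Gamma k_\Lambda * j(\phi) \lesssim (\log\Lambda) \norm{\phi(0)}_{L^2}^2.
\]
\end{theorem}

Here, and in sections \ref{FluxSection} and \ref{LogProof}, the implicit constants are absolute.

\section{Flux norms and a null form estimate}\label{FluxSection}

\subsection{The norms}

A \emph{time function} is a Lipschitz map $f \colon \R^{1+3} \to [0,1]$ which is non-decreasing along causal curves. Then $j^\mu(\phi)\partial_\mu f \ge 0$ almost everywhere. For $\phi, F \in L^2(\R^{1+3})$, define
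\[
  \norm{\phi}_X^2 = \sup_f \int j^\mu(\phi) \partial_\mu f \, dz,
  \qquad
  \norm{F}_Y = \sup_{\norm{\phi}_X \le 1} \Bigl\vert \int \phi^* F \, dz \Bigr\vert.
\]
Neither norm is increased by multiplication with a scalar function bounded by one. For functions supported in a slab $t_0 \le t \le t_0+1$, taking $f$ to be a truncation of $t-t_0$ gives
\begin{equation}\label{L2}
  \norm{\phi}_{L^2} \le \norm{\phi}_X, \qquad \norm{F}_Y \le \norm{F}_{L^2}.
\end{equation}

\begin{lemma}\label{WeightLemma}
If $W$ is a bounded causal Borel vector field, then
\[
  \int \ip{W}{j(\phi)} \, dz \le [W] \norm{\phi}_X^2.
\]
\end{lemma}

\begin{proof}
Assume $[W]<\infty$, and let $a(z)$ be the supremum of $\int_\Gamma W$ over the causal curves ending at $z$. Then $0 \le a \le [W]$, and for causal $v$ and $\tau>0$,
\[
  a(z+\tau v) - a(z) \ge \int_0^\tau \ip{W(z+sv)}{v} \, ds.
\]
The function $a$ is measurable, since each sublevel set agrees, up to a null set, with the region below a Lipschitz graph (or is empty, or the whole space). If $a_\varepsilon, W_\varepsilon$ are mollifications, then $v^\mu\partial_\mu a_\varepsilon \ge \ip{W_\varepsilon}{v}$. Take $v=j(\phi)(z)$, integrate in $z$, and let $\varepsilon \to 0$.
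\end{proof}

Together with \eqref{CS}, this gives, for causal $W$, a bounded matrix function $V$ and a Borel set $\Delta$,
\begin{equation}\label{Multiplier}
\begin{aligned}
  \norm{\one_\Delta W_\mu\alpha^\mu\phi}_Y &\le [\one_\Delta W] \norm{\one_\Delta\phi}_X,
  \\
  \norm{\one_\Delta V\phi}_Y &\le \norm{V}_{L^\infty(\Delta)} [\one_\Delta e_0] \norm{\one_\Delta\phi}_X.
\end{aligned}
\end{equation}

\subsection{Linear estimates}

\begin{lemma}\label{EnergyLemma}
Let $\phi \in C([t_0,t_1];L^2)$ solve $D\phi = F \in L^2$, and extend $\phi$ and $F$ by zero to other times.
\begin{itemize}
\item[(i)] We have $\norm{\phi}_X \le \norm{\phi(t_0)}_{L^2} + 2\norm{F}_Y$. If $\re \phi^*F=0$, then $\norm{\phi}_X \le \norm{\phi(t_0)}_{L^2} = \norm{\phi(t)}_{L^2}$ for $t_0 \le t \le t_1$.
\item[(ii)] If $\Lambda \ge 2$ and $\Gamma$ is a causal curve of duration at most one, then
\[
  \int_\Gamma k_\Lambda * j(\phi) \lesssim (\log\Lambda) \left( \norm{\phi(t_0)}_{L^2} + \norm{F}_Y \right)^2.
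\]
\end{itemize}
\end{lemma}

\begin{proof}
Multiplying $\partial_\mu j^\mu(\phi) = 2\re\phi^*F$ by $1-f$ and integrating gives
\[
  \int j^\mu(\phi)\partial_\mu f \, dz \le \norm{\phi(t_0)}_{L^2}^2 + 2\re\int (1-f)\phi^*F \, dz.
\]
So $\norm{\phi}_X$ is finite, and $\norm{\phi}_X^2 \le \norm{\phi(t_0)}_{L^2}^2 + 2\norm{\phi}_X\norm{F}_Y$. This proves (i). The proof of (ii), unlike that of (i), uses Theorem \ref{LogThm}.

Let $W(z) = \int k_\Lambda(\Gamma(t)-z)\dot\Gamma(t) \, dt$, which is bounded and causal, and let $P = (W_\mu\alpha^\mu)^{1/2}$. The quantity to be estimated is $\norm{P\phi}_{L^2}^2$. Given $G \in L^2([t_0,t_1]\times\R^3)$, let $u$ solve $Du=-PG$ with $u(t_1)=0$. Integration by parts gives
\begin{equation}\label{Duality}
  \int (P\phi)^*G \, dz = \int \phi(t_0)^*u(t_0) \, dx + \int F^*u \, dz.
\end{equation}
Using this for free waves, Theorem \ref{LogThm} yields
\begin{equation}\label{uBound}
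  \norm{u(t_0)}_{L^2}^2 \lesssim (\log\Lambda)\norm{G}_{L^2}^2.
\end{equation}
Now let $f$ be a time function, and let $u_s$ be the solution corresponding to $G_s = \one_{f>s}G$. The set $\{f>s\}$ contains the forward cone of each of its points, so $u=u_s$ there. Hence
\[
  \int j^\mu(u)\partial_\mu f \le 2\re\int f u^*PG
  = \int_0^1 \Bigl( 2\re \int u_s^* PG_s \Bigr) ds
  = \int_0^1 \norm{u_s(t_0)}_{L^2}^2 \, ds.
\]
Applying \eqref{uBound} to $u_s$, we get $\norm{u}_X^2 \lesssim (\log\Lambda)\norm{G}_{L^2}^2$. Now (ii) follows from \eqref{Duality}.
\end{proof}

A \emph{past set} is a bounded Borel set $\Omega \subset [0,\infty)\times\R^3$ such that $z \in \Omega$ implies $C(z) \subset \Omega$. Let $\phi$ be smooth on the closure of $\Omega$, and put
\[
  \Omega_+ = \Omega \cap \{t \ge t_0\},
  \qquad
  \mathcal S = \norm{\phi(t_0)}_{L^2(\Omega^{t_0})} + \norm{\one_{\Omega_+}D\phi}_Y.
\]
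By finite speed of propagation, $\phi$ agrees in $\Omega_+$ with the solution which has datum $\one_{\Omega^{t_0}}\phi(t_0)$ and source $\one_{\Omega_+}D\phi$. Therefore, for $\Gamma$ of duration at most one,
\begin{equation}\label{Local}
  \norm{\one_{\Omega_+}\phi}_X \le 2\mathcal S,
  \qquad
  \int_\Gamma k_\Lambda * j(\one_{\Omega_+}\phi) \lesssim (\log\Lambda)\mathcal S^2.
\end{equation}
A solution of \eqref{MD2} has $\re\psi^*D\psi=0$, so for $t \ge t_0$,
\begin{equation}\label{Charge}
  \max\Bigl( \norm{\one_{\Omega_+}\psi}_X^2, \ \int_{\Omega^t}\abs{\psi}^2 \, dx \Bigr) \le \int_{\Omega^{t_0}}\abs{\psi}^2 \, dx.
\end{equation}

\subsection{Distant sources}

For $R>0$, let $E_R = \one_{R \le t < 2R}E$. The next lemma is stated for curves with $\operatorname{ess\,sup}\abs{\dot y}<1$. This will be no restriction. For a continuous field $W$, the integral $\int_\Gamma W$ is a limit of integrals along such curves, obtained by contracting $y$ towards its final value.

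\begin{lemma}\label{FarLemma}
Let $\phi \in L^2$ be a bounded Borel function. If $\Gamma$ has duration at most $2R$ and $\operatorname{ess\,sup}\abs{\dot y}<1$, then
\[
  \int_\Gamma E_R * j(\phi) \lesssim \norm{\phi}_X^2.
\]
\end{lemma}

\begin{proof}
Let $I$ be the parameter interval, and extend $y$ to $\R$ by constants. Define $\tau(t,x)$ by $\tau-t = \abs{y(\tau)-x}$. This function is Lipschitz and non-decreasing along causal curves. With $n = (y(\tau)-x)/\abs{y(\tau)-x}$, we have
\[
  d\tau = \frac{dt - n\cdot dx}{1-n\cdot\dot y(\tau)}.
\]
Writing $j(\phi)=(j^0,\vec j)$ and changing variables,
\[
  \int_\Gamma E_R * j(\phi) = \int_{\tau \in I, \ R \le \tau-t < 2R} \frac{j^0-\dot y\cdot\vec j}{4\pi(\tau-t)(1-n\cdot\dot y)} \, dx \, dt.
\]
For $\abs{a},\abs{b} \le 1=\abs{n}$ one has $1-a\cdot b \le 2(1-a\cdot n)+2(1-n\cdot b)$. Thus the integrand is at most $R^{-1}(j^\mu\partial_\mu\tau + j^\mu\partial_\mu t)$. Both $\tau$ and $t$ range over intervals of length at most $3R$, and after truncation and rescaling they are time functions.
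\end{proof}

\subsection{A null form estimate}

After a unitary change of basis we may assume
\[
  \gamma^0 = \begin{pmatrix} 0 & I \\ I & 0 \end{pmatrix},
  \qquad
  \gamma^l = \begin{pmatrix} 0 & -\sigma^l \\ \sigma^l & 0 \end{pmatrix},
  \qquad
  \alpha^l = \begin{pmatrix} \sigma^l & 0 \\ 0 & -\sigma^l \end{pmatrix},
\]
where the $\sigma^l$ are the Pauli matrices. Write $\phi_i=(u_i,v_i)$ with $u_i,v_i \in \C^2$. The relation $\sum_l \sigma^l_{ab}\sigma^l_{cd} = 2\delta_{ad}\delta_{bc}-\delta_{ab}\delta_{cd}$ gives the Fierz identity
\begin{multline*}
  \tfrac12\ip{j(\phi_1,\phi_2)}{j(\phi_3,\phi_4)}
  = \overline{\det(u_1,u_3)}\det(u_2,u_4) + \overline{\det(v_1,v_3)}\det(v_2,v_4)
  \\
  + (u_1^*v_4)(v_3^*u_2) + (v_1^*u_4)(u_3^*v_2).
\end{multline*}
In particular, with $j_i=j(\phi_i)$,
\[
  \tfrac12\ip{j_1}{j_3} = \abs{\det(u_1,u_3)}^2 + \abs{\det(v_1,v_3)}^2 + \abs{u_1^*v_3}^2 + \abs{v_1^*u_3}^2,
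\]
and it follows that
\begin{equation}\label{Fierz}
  \abs{\ip{j(\phi_1,\phi_2)}{j(\phi_3,\phi_4)}}
  \le \sqrt{\ip{j_1}{j_3}\ip{j_2}{j_4}} + \sqrt{\ip{j_1}{j_4}\ip{j_2}{j_3}}.
\end{equation}

\begin{lemma}[Null form estimate]\label{NullLemma}
Let $\phi_2,\phi_3,\phi_4 \in L^2$ and $W_i = k_\Lambda * j(\phi_i)$. For any Borel set $\Delta$,
\[
  \bigl\Vert \one_\Delta \bigl( k_\Lambda * j_\mu(\phi_3,\phi_4) \bigr) \alpha^\mu\phi_2 \bigr\Vert_Y
  \le 2 [\one_\Delta W_3]^{1/2} [\one_\Delta W_4]^{1/2} \norm{\one_\Delta\phi_2}_X.
\]
\end{lemma}

\begin{proof}
Let $\norm{\phi_1}_X \le 1$. Apply \eqref{Fierz} with $\phi_1,\phi_2$ evaluated at $z$ and $\phi_3,\phi_4$ at $z'$, and integrate against $k_\Lambda(z-z')\,dz'$. By the Cauchy-Schwarz inequality,
\[
  \bigl\vert \phi_1^* \bigl( k_\Lambda * j_\mu(\phi_3,\phi_4) \bigr) \alpha^\mu\phi_2 \bigr\vert
  \le \sqrt{\ip{W_3}{j_1}\ip{W_4}{j_2}} + \sqrt{\ip{W_4}{j_1}\ip{W_3}{j_2}}.
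\]
Integrate over $\Delta$, and use the Cauchy-Schwarz inequality and Lemma \ref{WeightLemma}.
\end{proof}

\section{Growth of derivatives across a layer}\label{LayerSection}

Fix a smooth solution in $K_T$, where $T \le 1$, and put $T_0=T/2$ and $Q = \int_B\abs{\psi_0}^2 \, dx$. In this section and the next, constants may depend on $M$, $K$, $T$ and the solution in $K_{T_0}$, unless they are called absolute. They never depend on $\Lambda$ or on the past sets involved.

We abbreviate $j=j(\psi)$. The symbol $\partial^I$ denotes a space-time derivative taken in $K_T$, and in convolutions all functions are extended by zero to $t<0$. Since our kernels are supported in the forward cone, the value of a convolution at $z$ involves only $C(z)$.

A past set $\Omega$ is \emph{admissible} if $K_{T_0} \subset \Omega \subset K_{T'}$ for some $T'<T$. For such a set and $k=1,2,3$, define
\[
  S_k(\Omega) = \sum_{\abs{I}=k} \left( \norm{\partial^I\psi(0)}_{L^2(B)} + \norm{\one_\Omega D\partial^I\psi}_Y \right),
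  \qquad
  N(\Omega) = \max\bigl( 1,S_1,S_2^{1/2},S_3^{1/3} \bigr).
\]
These quantities increase with $\Omega$. By \eqref{L2}, \eqref{Local} and \eqref{Charge},
\begin{equation}\label{H3}
  \norm{\psi}_{H^3(\Omega)} \lesssim N(\Omega)^3,
\end{equation}
where $H^3$ is the space-time Sobolev space.

Admissible sets satisfy a uniform interior cone condition. Points with $t \ge T_0/2$ have a backward cone of fixed height in $\Omega$, and the remaining points lie in the convex set $K_{T_0}$. So the embeddings $H^1(\Omega) \subset L^4(\Omega)$ and $H^3(\Omega) \subset L^\infty(\Omega)$ hold with uniform constants \cite[Theorem 4.12]{AF}. In particular,
\begin{equation}\label{Goal}
  \text{the solution continues if } \sup_{T'<T} N(K_{T'}) < \infty.
\end{equation}

\subsection{Splitting the potential}

For $\abs{J} \le 3$ we have $\partial^JA = H_J + E*\partial^Jj$ in $K_T$, where $H_J$ solves $\square H_J=0$ with smooth data on $B$. Thus $H_J$ and its derivatives are bounded. Put $A^\hi = A-\eta_\Lambda*A$. If $\Lambda \ge 2/T_0$, then
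\begin{equation}\label{Split}
  \partial^JA = k_\Lambda*\partial^Jj + \eta_\Lambda*H_J + \partial^JA^\hi \qquad \text{in $K_T \setminus K_{T_0}$}.
\end{equation}

\begin{lemma}\label{HighLemma}
Let $\Omega$ be admissible, $\Lambda \ge 2/T_0$ and $N(\Omega) \le \Lambda^{1/10}$. Then $\abs{\psi} \lesssim \Lambda^{3/10}$ in $\Omega$. In $\Omega \setminus K_{T_0}$ we have $\abs{A^\hi} \lesssim \Lambda^{-2/5}$, and
\[
  \bigl\Vert \abs{\partial^JA^\hi} \, \abs{\partial^I\psi} \bigr\Vert_{L^2(\Omega\setminus K_{T_0})} \lesssim 1 \qquad (\abs{I}+\abs{J} \le 3).
\]
\end{lemma}

\begin{proof}
The first bound follows from \eqref{H3}. In $\Omega$, the function $E*\partial^Jj$ is unchanged if the source is cut off to $\Omega$. So the energy inequality for $\square$ gives
\[
  \norm{A}_{H^4(\Omega)} \lesssim 1+\norm{j}_{H^3(\Omega)} \lesssim N(\Omega)^6.
\]
Integrating along backward causal segments of length $O(1/\Lambda)$, which stay in $\Omega$, we get
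\[
  \norm{\partial^JA^\hi}_{L^p(\Omega\setminus K_{T_0})} \lesssim \Lambda^{-1}\norm{\partial\partial^JA}_{L^p(\Omega)} \lesssim \Lambda^{-1}N(\Omega)^6.
\]
Here $p=\infty$ if $J=0$, $p=4$ if $\abs{J}=1,2$, and $p=2$ if $\abs{J}=3$. In these three cases we estimate $\partial^I\psi$ in $L^2$, $L^4$ and $L^\infty$ respectively, by \eqref{H3}. The product is $O(\Lambda^{-1}N(\Omega)^9)$.
\end{proof}

\subsection{One layer}

\begin{lemma}\label{LayerLemma}
There is an absolute constant $c_0 \in (0,1/2]$ such that the following holds for all sufficiently large $\Lambda$, with $L=\log\Lambda$. Let $\Omega \subset \Omega'$ be admissible, and put
\[
  \Delta = \Omega'\setminus\Omega, \qquad \beta = [\one_\Delta \, k_\Lambda*j].
\]
Assume that $N(\Omega') \le \Lambda^{1/10}$ and
\begin{equation}\label{LayerHyp}
  \beta \le c_0, \qquad L\beta\norm{\one_\Delta\psi}_X^2 \le c_0, \qquad [\one_\Delta e_0] \le 1/L.
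\end{equation}
Then $N(\Omega') \lesssim L N(\Omega)$.
\end{lemma}

\begin{proof}
Write $S_k=S_k(\Omega)$, $S_k'=S_k(\Omega')$ and $W_I = k_\Lambda*j(\partial^I\psi)$. By \eqref{Local}, for $1 \le \abs{I} \le 3$ and with an absolute constant $C$,
\begin{equation}\label{Inputs}
  \norm{\one_\Delta\partial^I\psi}_X \le 2S'_{\abs{I}},
  \qquad
  [\one_\Delta W_I] \le CL (S'_{\abs{I}})^2.
\end{equation}
For $I=0$ we have instead $\norm{\one_\Delta\psi}_X^2 \le Q$ and $[\one_\Delta W_0]=\beta$. Also,
\[
  S_k' \le S_k + \sum_{\abs{I}=k}\norm{\one_\Delta D\partial^I\psi}_Y.
\]

Differentiate \eqref{MD2} and insert \eqref{Split}. The terms containing $A^\hi$ are $O(1)$ in $Y$, by Lemma \ref{HighLemma} and \eqref{L2}. The terms containing $M$ or $\eta_\Lambda*H_J$ have bounded coefficients. By \eqref{Multiplier} they contribute $O(L^{-1}(1+S_1'+\dots+S_k'))$. What remains is a combination, with absolute coefficients, of the terms
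\[
  \bigl( k_\Lambda*j_\mu(\partial^{I_1}\psi,\partial^{I_2}\psi) \bigr) \alpha^\mu\partial^{I_3}\psi,
  \qquad I_1+I_2+I_3=I.
\]
We estimate them by Lemma \ref{NullLemma} and \eqref{Inputs}.
\begin{itemize}
\item If $I_3=I$, the bound is $4\beta S_k'$.
\item If $I_1=I$ or $I_2=I$, it is $2(CL\beta)^{1/2}\norm{\one_\Delta\psi}_X S_k'$.
\item Otherwise all $\abs{I_i}<k$, and the bound is $O\bigl(L\prod_{I_i \ne 0}S'_{\abs{I_i}}\bigr)$. This case does not occur for $k=1$.
\end{itemize}
If $c_0$ is small and $\Lambda$ is large, the multiples of $S_k'$ are absorbed by the left hand side. We obtain
\begin{gather*}
  S_1' \lesssim S_1+1, \qquad S_2' \lesssim S_2+L(1+S_1')^2,
  \\
  S_3' \lesssim S_3+L(1+S_1')\bigl((1+S_1')^2+S_2'\bigr).
\end{gather*}
Hence $S_k' \lesssim L^{k-1}N(\Omega)^k$ for $k=1,2,3$.
\end{proof}

\subsection{Iteration}

Put
\[
  L_n = 100\, n\log n, \qquad \Lambda_n = e^{L_n}.
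\]

\begin{lemma}\label{IterationLemma}
Let $n_0$ be sufficiently large, and let $K_{T_0}=\Omega_{n_0} \subset \dots \subset \Omega_{n_1}$ be admissible. Write $\Omega_{n,s} = \Omega_{n-1} \cup (\Omega_n\cap\{t<s\})$. Suppose that for $n_0<n \le n_1$ and all $s$,
\begin{equation}\label{Implication}
  N(\Omega_{n,s}) \le \Lambda_n^{1/10} \implies N(\Omega_{n,s}) \le L_n^3N(\Omega_{n-1}).
\end{equation}
Then $N(\Omega_{n_1}) \le \Lambda_{n_1}^{1/10}$.
\end{lemma}

\begin{proof}
For large $n_0$ we have $N(K_{T_0}) \le \Lambda_{n_0}^{1/10}$, and $(\Lambda_n/\Lambda_{n-1})^{1/10} \ge n^{10}>L_n^3$ for $n>n_0$. If $N(\Omega_{n-1}) \le \Lambda_{n-1}^{1/10}$, the conclusion in \eqref{Implication} is thus strictly stronger than its hypothesis. By \eqref{L2}, $N(\Omega_{n,s})$ is continuous in $s$. It follows that $N(\Omega_n) \le \Lambda_n^{1/10}$, and we conclude by induction.
\end{proof}

\section{Proof of the main results}\label{ProofSection}

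The hypotheses of Theorems \ref{Thm2} and \ref{Thm3} are preserved if the initial time is moved closer to $T$, so we may assume $T \le 1$. In each proof we verify \eqref{Implication} for a family of sets ending with $\Omega_{n_1}=K_{T'}$. Here $T' \in (T_0,T)$ is arbitrary, and $n_0,n_1$ do not depend on $T'$. The theorem then follows from Lemma \ref{IterationLemma} and \eqref{Goal}.

\subsection{Proof of Theorem \ref{Thm3}}

The field $W=E*j+e_0$ is causal and continuous in $K_T$, and $W-A$ is bounded. For $z \in K_T$, let $a(z)$ be the supremum of $\int_\Gamma W$ over the causal curves in $K_T$ ending at $z$. By hypothesis $a$ is bounded. It is non-decreasing along causal curves, and it is upper semicontinuous by the Arzel\`a-Ascoli theorem. Put
\[
  c_1 = \frac{c_0}{2(1+Q)},
  \qquad
  d_n = \sum_{n_0<l \le n}\frac{c_1}{L_l},
  \qquad
  \Omega_n = K_{T_0} \cup \{ z \in K_{T'} \colon a(z)<d_n \}.
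\]
These sets are admissible. Since $\sum 1/L_n=\infty$, we can choose $n_1$ with $d_{n_1}>\sup a$, and then $\Omega_{n_1}=K_{T'}$.

Assume $N(\Omega_{n,s}) \le \Lambda_n^{1/10}$, and let $\Delta=\Omega_{n,s}\setminus\Omega_{n-1}$. On $\Delta$ we have $d_{n-1} \le a<d_n$. The integral of $W$ along a causal curve joining two points is at most the difference of the values of $a$, so
\[
  [\one_\Delta e_0] \le [\one_\Delta W] \le c_1/L_n.
\]
By \eqref{Split} and Lemma \ref{HighLemma}, $\abs{k_{\Lambda_n}*j-E*j} \lesssim \Lambda_n^{-2/5}$ on $\Delta$. Hence $k_{\Lambda_n}*j \le W$ there if $n_0$ is large, and $\beta \le c_1/L_n$. As $\norm{\one_\Delta\psi}_X^2 \le Q$, the conditions \eqref{LayerHyp} hold. Lemma \ref{LayerLemma} gives \eqref{Implication} for large $n_0$.

\subsection{Proof of Theorem \ref{Thm2}}

Let $\delta,c_1 \in (0,1/2]$ be absolute constants, to be fixed below. Since $m$ is integrable, $\liminf_{t \to T}(T-t)m(t)=0$. By moving the initial time we may therefore assume
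\begin{equation}\label{Small}
  Tm(0)+\int_0^T m(t) \, dt \le \delta.
\end{equation}
From \eqref{Charge} and \eqref{mDef} we have
\begin{equation}\label{Backward}
  q(t,r) \le q(t',r+t-t') \le (r+t-t')m(t') \qquad (0 \le t' \le t<T).
\end{equation}

\medskip
\emph{Choice of the layers.} Put $\varepsilon_n=c_1/L_n$ and $t_{n_0}=T_0$, where $n_0$ is so large that $\varepsilon_{n_0} \le T_0$. As long as $t_{n-1}<T$, let $r_n>0$ be the largest number such that
\[
  r_n \le \varepsilon_n, \qquad q(t_{n-1},2r_n) \le \varepsilon_n,
\]
and set $t_n=t_{n-1}+r_n$. We claim that $t_{n_1} \ge T$ for some $n_1$.

The sum of $\varepsilon_n$ over the indices with $r_n=\varepsilon_n$ is at most $T+1$. For any other index, $q(t_{n-1},2r_n)=\varepsilon_n$, so \eqref{Backward} gives
\[
  m(t) \ge \frac{\varepsilon_n}{3r_n} \qquad \text{for $t \in I_n := [t_{n-1}-r_n,t_{n-1}]$}.
\]
Fix $t$, and let $n(1)<n(2)<\cdots$ be the indices of this second kind with $t \in I_n$. Then
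\[
  r_{n(l+1)} \ge t_{n(l+1)-1}-t \ge r_{n(1)}+\dots+r_{n(l)}.
\]
Since $\varepsilon_n$ decreases, it follows that
\[
  \sum_l \frac{\varepsilon_{n(l)}}{r_{n(l)}} \le \frac{3\varepsilon_{n(1)}}{r_{n(1)}} \le 9m(t).
\]
Integrating in $t$, we see that the sum of $\varepsilon_n$ over the indices of the second kind is at most $9\int_0^T m \, dt$. As $\sum\varepsilon_n=\infty$, the claim follows.

Let $\Omega_n=K_{\min(t_n,T')}$. To verify \eqref{Implication}, fix $n$, drop it from $\Lambda_n,L_n,\varepsilon_n,r_n$, and write $t_*=t_{n-1}$. It suffices to consider $t_*<s \le \min(t_n,T')$ with $N(K_s) \le \Lambda^{1/10}$.

\medskip
\emph{The potential in a layer.} We show that
\begin{equation}\label{bBound}
  b(s) := [\one_{K_s\setminus K_{t_*}} k_\Lambda*j] \le c_0.
\end{equation}
Let $\Gamma$ be a causal curve in $K_s\setminus K_{t_*}$. We may assume $\operatorname{ess\,sup}\abs{\dot y}<1$. The part of $\Gamma$ with $t \le t_*+1/\Lambda$ contributes $O(\Lambda^{-2/5})$, since $\abs{j} \lesssim \Lambda^{3/5}$ by Lemma \ref{HighLemma}. On the remaining part we split
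\[
  j=j^{\mathrm{old}}+j^{\mathrm{new}}, \qquad j^{\mathrm{old}}=\one_{t<t_*}j.
\]

The contribution of $j^{\mathrm{old}}$ is an average of integrals $\int_{\Gamma'}E*j^{\mathrm{old}}$, where $\Gamma'$ is a causal curve in $K_s\setminus K_{t_*}$. Write $E=\sum_R E_R$, with $R \in 2^{\mathbb Z}$. The field $E_R*j^{\mathrm{old}}$ vanishes for $t \ge t_*+2R$, so only an arc of $\Gamma'$ of duration at most $2R$ contributes. The sources seen by this arc lie in $C(z')\cap\{t \ge t_*-2R\}$, where $z'$ is its final point.

If $4R \le t_*$, this set has a base of radius at most $4R$. By Lemma \ref{FarLemma}, \eqref{Charge} and \eqref{Backward}, the contribution of $E_R$ is at most an absolute constant times
\[
  q(t_*-2R,4R) \le 3\int_{t_*-4R}^{t_*-2R}m(t) \, dt.
\]
These intervals do not overlap as $R$ varies. Of the remaining values of $R$, only the three in $(T/8,T]$ can contribute, and for them we have the bound $q(0,T) \le Tm(0)$. By \eqref{Small}, the total contribution of $j^{\mathrm{old}}$ is at most an absolute constant times $\delta$.

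For $j^{\mathrm{new}}$, the sources lie in $G=C(z)\cap\{t \ge t_*\}$, where $z$ is the final point of $\Gamma$. The base of $G$ has radius at most $r$, so it carries charge at most $\varepsilon$. By \eqref{Split}, Lemma \ref{HighLemma}, \eqref{Multiplier} and \eqref{Charge},
\[
  \norm{\one_G D\psi}_Y \le \bigl(b(s)+O(r)\bigr)\norm{\one_G\psi}_X \le (b(s)+1)\varepsilon^{1/2}
\]
if $n_0$ is large. Thus \eqref{Local} bounds the contribution of $j^{\mathrm{new}}$ by an absolute constant times $L\varepsilon(b(s)+2)^2$. Altogether, with an absolute constant $C$,
\[
  b(s) \le C\delta+Cc_1(b(s)+2)^2+O(\Lambda^{-2/5}).
\]
The same inequality holds with $s$ replaced by any time in $(t_*,s]$. The function $b$ is continuous and tends to zero at $t_*$. Choosing $\delta$ and $c_1$ so that $C(\delta+9c_1) \le c_0/2$, we obtain \eqref{bBound} by continuity, for large $n_0$.

\medskip
\emph{Distribution of the charge.} The set $K_s\setminus K_{t_*}$ is covered by finitely many of the cones $C(t_*+2r,x_i)$, $x_i \in r\mathbb Z^3$. Their slices at time $t_*$ are the balls $B(x_i,2r)$, which have bounded overlap. Let $q_i$ be the charge in $B(x_i,2r)\cap K^{t_*}$. Then $q_i \le \varepsilon$ and $\sum q_i \lesssim Q$. We can therefore sort the cones into $O(1+Q/\varepsilon)=O(L)$ groups, with $\sum q_i \le 2\varepsilon$ in each group.

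For a given group, let $\Omega'$ be the union of $K_{t_*}$ with the parts of its cones that lie in $K_s$. This set is admissible, and $\Delta=\Omega'\setminus K_{t_*}$ satisfies
\[
  \beta \le c_0, \qquad L\norm{\one_\Delta\psi}_X^2 \le 2L\varepsilon \le 1, \qquad [\one_\Delta e_0] \le r \le 1/L,
\]
by \eqref{bBound} and \eqref{Charge}. Lemma \ref{LayerLemma} gives $N(\Omega') \lesssim LN(K_{t_*})$. The sets $\Omega'$ cover $K_s$, so $S_k(K_s)$ is at most the sum of the $S_k(\Omega')$. Hence
\[
  N(K_s) \lesssim L^2N(K_{t_*}).
\]
This gives \eqref{Implication} for large $n_0$, and the proof is complete.

\subsection{Proof of Theorem \ref{Thm1}}

By uniqueness, the domain $U$ of the maximal evolution and the function $\abs{\psi}$ are invariant under every $g_s$. Let $B$ be a closed ball containing no point which is fixed by the whole group. We claim that the solution exists in all of the cone $K$ over $B$.

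If not, there is a maximal $T \in (0,R_0)$ such that a smooth solution exists in $K_T$. Apart from its lateral boundary, $K_T$ lies in $U$. The generator of the group does not vanish on $B$, so there are $c,s_0>0$ with
\[
  \abs{g_sx-x} \ge c\abs{s} \qquad (x \in B, \ \abs{s} \le s_0).
\]
Let $t<T$ and $\mathcal E=K^t\cap B(x,r)$. The sets $g_s\mathcal E$, for $s \in (3r/c)\mathbb Z\cap[0,s_0]$, are disjoint and carry equal charge, and there are at least $cs_0/(3r)$ of them. Apply \eqref{Charge} to the past sets $\bigcup_{0 \le s \le s_0}g_sK'$, where $K'$ runs through compact truncated cones exhausting $K_T$ away from its lateral boundary. This gives
\[
  \frac{cs_0}{3r}\int_{\mathcal E}\abs{\psi(t,y)}^2 \, dy \le \int_{\bigcup_{0 \le s \le s_0}g_sB}\abs{\psi_0}^2 \, dy.
\]
Thus $m$ is bounded on $[0,T)$. By Theorem \ref{Thm2} the solution continues, contrary to the choice of $T$.

If $h \ne 0$, the claim applies to every ball, which proves (i). If $h=0$, it applies to every closed ball not meeting the axis, and with any initial time in $[0,T)$. This proves (ii).

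\section{Proof of the logarithmic estimate}\label{LogProof}

It remains to prove Theorem \ref{LogThm}. We use only Lemma \ref{EnergyLemma}(i) and Lemma \ref{FarLemma}, which do not depend on it. All fields integrated along curves below are continuous.

\subsection{Reduction to a cube}

Choose a Schwartz function $\zeta \ge 0$ on $\R^3$, with $\zeta \ge 1$ on the unit ball and $\widehat\zeta$ supported in $\{\abs{\xi}<1\}$. With $\zeta_\Lambda(x)=\Lambda^3\zeta(\Lambda x)$, we have
\[
  \eta_\Lambda(t,x) \lesssim \Lambda\one_{[0,1/\Lambda]}(t)\zeta_\Lambda(x).
\]
Split $\phi=\sum\phi_{\mathcal Q}$ according to a partition of frequency space into cubes $\mathcal Q$ of side $\Lambda$. The cubes fall into eight classes, and two cubes of the same class are at distance at least $\Lambda$. Convolution in $x$ with $\zeta_\Lambda$ removes the cross terms within a class, so by \eqref{CS},
\[
  \zeta_\Lambda*_xj(\phi) \le 8\sum_{\mathcal Q}\zeta_\Lambda*_xj(\phi_{\mathcal Q}).
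\]
Convolution with a positive kernel amounts to averaging over translates of $\Gamma$. Hence it suffices to prove
\begin{equation}\label{Cube}
  \int_\Gamma(\one_{t \le 1}E)*j(\phi) \lesssim (\log\Lambda)\norm{\phi(0)}_{L^2}^2
\end{equation}
when $\phi$ has its frequencies in a single cube $\mathcal Q$.

The part with $\abs{\xi} \le 1$ is bounded pointwise by the $L^2$ norm and can be discarded. We may also treat the two eigenspaces of $\xi\cdot\vec\alpha$ separately. So fix a sign $\pm$, and let $\mathcal V$ be the space of free waves with $\partial_t\phi=\mp i\abs{\nabla}\phi$ and frequencies in $\mathcal Q\cap\{\abs{\xi} \ge 1\}$. Let $\lambda_0$ be the infimum of $\abs{\xi}$ on this set, and $\lambda_1=\lambda_0+2\Lambda$. Then
\[
  1 \le \lambda_0 \le \abs{\xi} \le \lambda_1 \le 3\Lambda\lambda_0,
\]
and the directions $\pm\xi/\abs{\xi}$ lie in a set $\Theta \subset S^2$ of measure $O(\Lambda^2/\lambda_1^2)$.

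\subsection{Averaging over directions}

In polar coordinates, each $\phi \in \mathcal V$ has the form
\begin{gather*}
  \phi(t,x)=\int_\Theta g_\phi(t-\omega\cdot x,\omega) \, d\omega,
  \\
  g_\phi(u,\omega)=(2\pi)^{-3}\int_0^\infty e^{\mp i\lambda u}\widehat{\phi(0)}(\pm\lambda\omega)\lambda^2 \, d\lambda.
\end{gather*}
By Plancherel's theorem, $\norm{g_\phi}_{L^2(\R\times S^2)}$ is a constant multiple of $\norm{\nabla\phi(0)}_{L^2}$. Moreover $(\omega\cdot\vec\alpha)g_\phi=g_\phi$, so $j(g_\phi)=\abs{g_\phi}^2(1,\omega)$. For $\sigma \ge 0$, define
\[
  j_\sigma(\phi)=\iint e^{-\sigma\abs{\omega-\omega'}^2} j\bigl(g_\phi(t-\omega\cdot x,\omega),g_\phi(t-\omega'\cdot x,\omega')\bigr) \, d\omega \, d\omega'.
\]
Then $j_0(\phi)=j(\phi)$. The Gaussian is the Fourier transform of a probability measure $\mu_\sigma$ on $\R^3$, hence
\begin{equation}\label{Average}
  j_\sigma(\phi)=\int j(\phi_p) \, d\mu_\sigma(p),
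\end{equation}
where $\phi_p \in \mathcal V$ has the profile $e^{ip\cdot\omega}g_\phi$ and the same $L^2$ norm as $\phi$. In particular, $j_\sigma(\phi)$ is causal.

By \eqref{CS} and Schur's test, at the point $\Gamma(t)$ we have
\[
  \ip{j_\sigma(\phi)}{\dot\Gamma} \lesssim \min\Bigl(\frac{\Lambda^2}{\lambda_1^2},\frac1\sigma\Bigr)
  \int_\Theta(1-\omega\cdot\dot y)\abs{g_\phi(t-\omega\cdot y(t),\omega)}^2 \, d\omega.
\]
The substitution $u=t-\omega\cdot y(t)$ is monotone, so for every causal curve,
\begin{equation}\label{Trace}
  \int_\Gamma j_\sigma(\phi) \lesssim \min\Bigl(\frac{\Lambda^2}{\lambda_1^2},\frac1\sigma\Bigr)\norm{\nabla\phi(0)}_{L^2}^2.
\end{equation}

Let $\nu=\Lambda^{-5}$ and $E^\nu=e^{-\nu t}E$. For $\Gamma$ of duration at most one,
\begin{equation}\label{Crude}
  \int_\Gamma E^\nu*j_\sigma(\phi) \lesssim \Bigl(\min\Bigl(\Lambda^2,\frac{\lambda_1^2}{\sigma}\Bigr)+\log\Lambda\Bigr)\norm{\phi(0)}_{L^2}^2.
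\end{equation}
Indeed, the part of $E^\nu$ with $t<1$ has mass at most one, and for it we use \eqref{Trace}. The rest is bounded by $\sum e^{-\nu R}E_R$, summed over dyadic $R \ge 1$. For each $R$ we apply \eqref{Average} and Lemma \ref{FarLemma}, with $\phi_p$ cut off to the relevant time slab, and then Lemma \ref{EnergyLemma}(i). Finally, $\sum e^{-\nu R} \lesssim \log\Lambda$.

\subsection{Conclusion}

Normalise $\norm{\phi(0)}_{L^2}=1$ and put $\Phi=\abs{\nabla}^{-1}\phi$, so that $g_\phi=\pm i\partial_ug_\Phi$. For functions $f_1,f_2$ of one variable,
\[
  \square\bigl(f_1(t-\omega\cdot x)f_2(t-\omega'\cdot x)\bigr)=\abs{\omega-\omega'}^2f_1'f_2'.
\]
This gives the identity
\[
  \square j_\sigma(\Phi)=-\partial_\sigma j_\sigma(\phi).
\]
Consequently the causal field $\mathcal A=\int_0^{\lambda_1^2}j_\sigma(\Phi) \, d\sigma$ satisfies
\[
  \square\mathcal A=j(\phi)-j_{\lambda_1^2}(\phi).
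\]
The field $\mathcal A$ and its derivatives are bounded, and $E^\nu$ is an exponentially decaying fundamental solution of $\square+2\nu\partial_t+\nu^2$. Therefore
\begin{equation}\label{Green}
  E^\nu*j(\phi)=\mathcal A+E^\nu*j_{\lambda_1^2}(\phi)-\nu^2E^\nu*\mathcal A-2\nu E^\nu*\partial_t\mathcal A.
\end{equation}
We integrate the four terms on the right along $\Gamma$. By \eqref{Trace}, the first gives at most a constant times
\[
  \int_0^{\lambda_1^2}\min\Bigl(\frac{\Lambda^2}{\lambda_1^2},\frac1\sigma\Bigr) \, d\sigma=1+2\log\Lambda.
\]
The second gives $O(\log\Lambda)$ by \eqref{Crude}, and the third gives a non-positive contribution.

For the fourth, write $\partial_t\Phi=\mp i\lambda_0\Phi\mp i\Lambda\Psi$, where $\Psi=\Lambda^{-1}(\abs{\nabla}-\lambda_0)\Phi \in \mathcal V$. The term with $\lambda_0$ drops out of $\partial_tj(\Phi_p)$. So \eqref{CS} and \eqref{Average} give
\[
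  -\partial_tj_\sigma(\Phi) \le \Lambda\bigl(j_\sigma(\Phi)+j_\sigma(\Psi)\bigr).
\]
The $L^2$ norms of $\Phi(0)$ and $\Psi(0)$ are at most $2/\lambda_0$. By \eqref{Crude}, the contribution of the fourth term is at most a constant times
\[
  \nu\Lambda\cdot\lambda_1^2\cdot\Lambda^2\lambda_0^{-2} \lesssim \nu\Lambda^5=1.
\]
Thus \eqref{Green} yields $\int_\Gamma E^\nu*j(\phi) \lesssim \log\Lambda$. Since $\one_{t \le 1}E \le 3E^\nu$, this proves \eqref{Cube} and with it Theorem \ref{LogThm}.

\end{document}
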